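\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
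\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the structure of differential algebraic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lie algebras formed by the solutions of a system of linear partial differential equations, with a bracket of arbitrary order. Over a universal differential field, we classify the simple ones: they are of Chevalley or of Cartan type. Non-commutative almost simple ones turn out to be simple, with the exception of central quotients of Poisson algebras. We then prove that every strongly connected algebra is a central product of algebras of first order matrix differential operators. This yields analogues of Ado's theorem and, for perfect algebras, of Lie's third theorem.
\end{abstract}

\section{Introduction}

Cassidy and Singer \cite{CS} decomposed linear differential algebraic groups (LDAGs) into almost simple pieces. Minchenko \cite{Min} proved that the non-commutative pieces are simple, and the simple LDAGs are Chevalley groups over fields of constants by a theorem of Cassidy \cite{C89}. LDAGs, however, are only part of Lie theory over a differential field. Ritt's formal differential groups \cite{R1,R2,R3} and Lie pseudogroups also have Lie algebras given by linear differential equations, and these need not consist of matrices. The first example is the bracket $[u,v]=uv'-u'v$. Cassidy \cite{C79} called such objects differential algebraic Lie algebras (DALAs). Our aim is a structure theory for all of them.

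We first classify the simple DALAs (Theorem~\ref{thm:simple}) and find exactly when Minchenko's theorem survives in this setting (Theorems~\ref{thm:ce} and~\ref{thm:almost}). Our main result, Theorem~\ref{thm:structure}, makes no assumption of semisimplicity. It says that a strongly connected DALA, whatever its equations and the order of its bracket, is a central product of algebras of operators
$$a_1\partial_1+\dots+a_m\partial_m+A,\qquad a_i\text{ scalars},\quad A\text{ a matrix}.$$
One factor consists of matrices, and in each of the others the vector fields $\sum a_i\partial_i$ form a simple algebra of Cartan type. This applies to the Lie algebras of all of Ritt's groups, in any number of parameters and derivations. Quotients of Cartan type are thus the only obstruction to Ado's theorem for strongly connected DALAs, and to integrating a perfect one to an LDAG (Corollary~\ref{cor:ado}).

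The closest earlier work is the following. Ritt \cite{R1,R3} treated one derivation and at most two parameters; see also \cite{C79}. Kirillov \cite{Kir} described local Lie algebras of rank one. Nichols and Weisfeiler \cite{NW} studied simple Ritt groups through linearly compact Lie algebras, and the idea of applying the Cartan--Guillemin classification comes from there. Bakalov, D'Andrea and Kac \cite{BDK} completed that classification for constant coefficients, in the dual language of pseudoalgebras. Related normal forms for sheaves of vector fields are due to Kiso and Morimoto \cite{Kiso}. The list in Theorem~\ref{thm:simple} is the one these papers suggest; we establish it for arbitrary coefficients and arbitrary defining equations. The nearest published result to Theorem~\ref{thm:structure} that we know is Kolesnikov's Ado theorem \cite{Kol} for finite torsion-free Lie conformal algebras. It concerns one derivation and constant coefficients, and assumes that the radical splits off. We do not classify commutative almost simple groups, nor forms over smaller fields.

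Section~\ref{sec:prelim} collects definitions and known facts. In Section~\ref{sec:main} we state the four theorems and prove the first three. The fourth is proved in Section~\ref{sec:structure}. Section~\ref{sec:appl} contains applications, and examples showing the limits of Theorem~\ref{thm:structure}.

\section{Preliminaries}\label{sec:prelim}

General references are \cite{C72,KolDAG} for differential algebraic groups, and \cite{G1,G2} and \cite[Section~6]{BDK} for linearly compact Lie algebras.

\subsection{Conventions}
We fix an uncountable universal differential field $\U$ of characteristic $0$ with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$. Spans, dimensions and tensor products are over $\U$ unless stated otherwise. We put $\fd:=\U\Delta$, a Lie ring of dimension $m$. The ring $\D:=\U[\Delta]$ of linear differential operators is filtered by order, and $\gr\D=\Sym\fd$.

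\subsection{Vector groups}
A \emph{vector group} is a Kolchin closed subgroup $V$ of some $\U^s$. Morphisms are the maps given by matrices over $\D$. Let $M(V)$ be the $\D$-module of morphisms $V\to\U$. The functor $M$ is an anti-equivalence onto the category of finitely generated $\D$-modules, with inverse $\Hom_\D(-,\U)$. Images are closed, quotients exist, bijective morphisms are isomorphisms, and closed subgroups satisfy the descending chain condition. A subset generates $M(V)$ if and only if its only common zero is $0$. The bi-additive differential polynomial functions on $V\times V'$ form the space $M(V)\otimes M(V')$.

\subsection{Differential type}\label{sec:type}
Let $N$ be a finite-dimensional subspace generating $M=M(V)$, and put $M_{\le k}:=\D_{\le k}N$. For large $k$, $\dim M_{\le k}$ is a polynomial in $k$. Its degree is the \emph{type} $\tau(V)=\tau(M)$, with $\tau(0)=-1$. The type is also the dimension of the support of $\gr M$ in $\fd^*$. Any two such filtrations contain each other after a bounded shift, and the same holds for the filtration induced from a larger module.

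A vector group is \emph{strongly connected} if all its non-zero quotients have the same type as itself. Fix $\tau\ge0$ and consider groups of type at most $\tau$. Call such a group \emph{small} if its type is less than $\tau$, and \emph{large} if it has no non-zero small quotient. Images, extensions and finite sums of large groups are large. The coefficient of $k^\tau/\tau!$ in $\dim M_{\le k}$ lies in $\N$, is additive in exact sequences, and vanishes exactly for small groups. Hence the sum of any family of large subgroups of $V$ is a finite sum. The greatest large subgroup $V^0$ is preserved by all endomorphisms, and $V/V^0$ is small (compare \cite{CS}).

\subsection{Fields of constants}\label{sec:const}
A \emph{Lie subspace} is a subspace $\fb\subset\fd$ closed under the bracket. By the Poincar\'e--Birkhoff--Witt theorem, $\D$ is a free right $\U[\fb]$-module on the monomials in any subset of $\Delta$ that is a basis modulo $\fb$. The field $F=\U^\fb$ of $\fb$-constants is algebraically closed. We have $M(F)=\D/\D\fb$ and $\gr M(F)=\Sym(\fd/\fb)$. So $F$ is strongly connected of type $\codim\fb$, and its annihilator in $\fd$ is $\fb$. We will use two further facts.
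\begin{enumerate}
\item[(A1)] If a finite-dimensional subspace $N$ generates $M$, then $\fb=\{\partial\in\fd:\partial N\subset N\}$ is a Lie subspace that kills $\gr M$. In particular, $\tau(M)\le\codim\fb$.
\item[(A2)] Every finite-dimensional $\U[\fb]$-module $Y$ equals $\U\otimes_FY^\fb$.
\end{enumerate}
For (A2), note that $Y^\fb=\Hom_\D(\D\otimes_{\U[\fb]}Y^*,\U)$ separates the elements of $Y^*$, so it spans $Y$. A shortest linear relation in $Y^\fb$, normalized to have a coefficient $1$, has all coefficients in $F$.

Let $\fb\subset\fa$ be Lie subspaces, $n=\dim\fa/\fb$ and $l=\codim\fb$. Choose $t_1,\dots,t_m\in\U$ whose differentials form a basis of $\fd^*$, with $t_1,\dots,t_l\in F$ and $t_{n+1},\dots,t_l\in\U^\fa$. The dual basis $D_1,\dots,D_m$ of $\fd$ consists of commuting derivations. The derivations of $F$ induced by elements of $\fd$, respectively $\fa$, form the Lie rings
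$$\Vect(F)=FD_1\oplus\dots\oplus FD_l,\qquad W(\fa/\fb)=FD_1\oplus\dots\oplus FD_n .$$
The choice of the $t_i$ embeds them in $\fd$.

\subsection{Differential algebraic Lie algebras (DALAs)}\label{sec:dala}
A \emph{DALA} is a vector group with a Lie ring structure whose bracket is differential polynomial. Homomorphisms and derivations of DALAs are required to be morphisms of vector groups, and ideals to be closed. A DALA is \emph{perfect} if it has no non-zero commutative quotient. It is \emph{simple} if it is non-commutative and has no proper non-zero ideal. A non-zero DALA is \emph{almost simple} if all its proper ideals have smaller type.

The \emph{Atiyah algebra} $\At_n:=\fd\ltimes\gl_n(\U)$ consists of the operators $\partial+A$ on $\U^n$. A DALA is a \emph{matrix algebra} if it embeds in some $\gl_n(\U)$.

The DALAs \emph{of Chevalley type} are the $\fg(F)$, where $\fg$ is a split simple Lie algebra over $\Q$ and $F=\U^\fb$. Now let $\fb\subsetneq\fa$ and $W=W(\fa/\fb)$. Alternating $F$-multilinear forms on $W$ have the usual exterior and Lie derivatives. The DALAs \emph{of Cartan type} are $W$ and
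\begin{align*}
S(\omega)&=\{X\in W: X\omega=0\}, &&\omega\text{ a volume form},\ n\ge3,\\
H(\omega)&=\{X\in W: X\omega=0\}, &&\omega\text{ a symplectic form},\ n\ge2\text{ even},\\
K(\omega)&=\{X\in W: X\omega\in F\omega\}, &&\omega\text{ a contact form},\ n\ge3\text{ odd}.
\end{align*}
In the symplectic case, define $X_f$ by $\iota_{X_f}\omega=-df$. The \emph{Poisson algebra} $P(\omega)$ is $F$ with the bracket $\{f,g\}=X_f(g)$. The map $f\mapsto X_f$ is a homomorphism $P(\omega)\to H(\omega)$. Its kernel is the center $\U^\fa$, and its image is a non-zero ideal.

\subsection{Linearly compact Lie algebras}\label{sec:lc}
Let $\OO=\U[[x_1,\dots,x_n]]$, and let $W_n$ be the Lie algebra of formal vector fields. The standard volume, symplectic and contact forms $\omega_0$ define, as above, the subalgebras $S_n$ ($n\ge 3$), $H_n$ and $K_n$. The condition $X\omega_0\in\U\omega_0$ defines $CS_n$ and $CH_n$, which contain $S_n$ and $H_n$ as ideals of codimension one. Let $P_n$ be $\OO$ with the standard Poisson bracket. We call $W_n,S_n,H_n,K_n$ and the finite-dimensional simple Lie algebras \emph{basic}. The following results go back to Cartan \cite{Car}; see \cite{G1,G2} and \cite[Section~6]{BDK}.
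\begin{enumerate}
\item[(B1)] A non-zero linearly compact Lie algebra has a proper open subalgebra. If it is infinite-dimensional and has a maximal open subalgebra containing no non-zero ideal, then it is one of $W_n,S_n,CS_n,H_n,CH_n,K_n$.
\item[(B2)] Basic algebras have no proper non-zero closed ideals. The algebras of continuous derivations of $W_n,S_n,H_n,K_n$ are $W_n,CS_n,CH_n,K_n$, respectively.
\item[(B3)] Put $\tilde\fs=\fs$ for $\fs=W_n,S_n,K_n$, and $\tilde\fs=P_n$ for $\fs=H_n$. Then $\tilde\fs$ is topologically perfect. Every continuous scalar $2$-cocycle on $\fs$ has the form $\lambda([\tilde u,\tilde v])$, where $\lambda$ is a continuous functional on $\tilde\fs$ and $\tilde u,\tilde v$ are lifts of $u,v\in\fs$.
\end{enumerate}
Each basic algebra $\fs$ has a topological basis with rational structure constants. We let $\fd$ act on $\fs$ and on $\OO$ coefficientwise. The continuous dual of $\fs$ is denoted $\fs^*$.

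For a DALA $L$, put $J(L):=\Hom_\U(M(L),\U)$. Evaluation embeds $L$ in $J(L)$ with dense span, and the bracket extends to make $J(L)$ a linearly compact Lie algebra over $\U$.

A \emph{dense homomorphism} is a Lie ring homomorphism $\varphi:L\to\fs$ to a basic algebra whose coordinates lie in $M(L)$ and whose image has dense span. \emph{Every non-zero perfect DALA has a dense homomorphism.} Indeed, $J(L)$ is then topologically perfect. Divide it by the greatest ideal inside a maximal open subalgebra. By (B1), the quotient is basic, or finite-dimensional and perfect. In the latter case it has a simple quotient.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:simple}
A DALA is simple if and only if it is isomorphic to one of Chevalley or of Cartan type.
\end{theorem}

\begin{theorem}\label{thm:ce}
Let $A\hookrightarrow E\twoheadrightarrow L$ be a central extension of DALAs with $L$ simple.
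\begin{enumerate}
\item If $L$ is of Chevalley type and $\tau(A)<\tau(L)$, the extension splits.
\item If $L$ is $W(\fa/\fb)$, $S(\omega)$ or $K(\omega)$, the extension splits.
\item If $L=H(\omega)$, then $P(\omega)\to L$ lifts to a homomorphism $P(\omega)\to E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:almost}
The non-commutative DALAs that are almost simple but not simple are exactly the quotients $P(\omega)/Z$, where $Z$ is a proper closed subgroup of the center $\U^\fa$.
\end{theorem}

\begin{theorem}\label{thm:structure}
Every strongly connected DALA $L\ne0$ is a sum $L_0+L_1+\dots+L_r$ of pairwise commuting ideals, where $r\ge0$ and $L_0$ may be zero, such that
\begin{enumerate}
\item the kernel of $L_0\times\dots\times L_r\to L$ is central and has type less than $\tau(L)$;
\item $L_0$ is a matrix algebra;
\item for $i\ge1$, $L_i$ embeds in some $\At_{n_i}$, and its projection $G_i$ to $\fd$ is simple of Cartan type. Moreover, $G_i$ is a quotient of $L$.
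\end{enumerate}
\end{theorem}

\subsection{Central Lemma}\label{sec:central}
Let $\varphi:L\to\fs$ be a dense homomorphism. It identifies $\fs^*$ with a subspace of $M(L)$, and $\D\fs^*=M(L/\Ker\varphi)$. Consider the Lie subspace
$$\fa:=\{\partial\in\fd:\partial\fs^*\subset\fs^*\}.$$
Renumber $\Delta$ so that $\partial_1,\dots,\partial_p$ is a basis of $\fd$ modulo $\fa$. A derivation $d$ of $L$ acts on $M(L)$ by the $\D$-linear operator $d^*f=f\circ d$.

The next lemma is a form of the theorem of Block \cite{Block} and Guillemin \cite{G1} on differentiably simple algebras. For finite-dimensional $\fs$, compare \cite{C89}.

\begin{lemma}\label{lem:central}
\begin{enumerate}
\item The elements $\partial^\alpha s$, where $\alpha\in\N^p$ and $s$ runs through a basis of $\fs^*$, form a basis of $\D\fs^*$. Equivalently, $\D\fs^*=\D\otimes_{\U[\fa]}\fs^*$.
\item For every derivation $d$ of $L$, there is $\partial\in\fd$ with $(\partial-d^*)\fs^*\subset\fs^*$.
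\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ run through the rational coordinates of $\fs$. Let $E_1,\dots,E_q\in\Delta\cup\{d^*\}$ be such that no non-trivial linear combination of them preserves $\fs^*$. We claim that the $E^\alpha s$, $\alpha\in\N^q$, are linearly independent.

The $E_i$ commute and obey the Leibniz rule. So the functions $E^\alpha s/\alpha!$ are the coordinates of a Lie ring homomorphism $L\to\fs[[z_1,\dots,z_q]]$. The closed span $B$ of its image is a subalgebra, and we must show that $B=\fs[[z]]$. Let $B_k\subset\fs\otimes\Sym^k\U^q$ consist of the terms of degree $k$ of those elements of $B$ that have no terms of lower degree. It is closed by linear compactness, and $B_0=\fs$. Hence $B_1$ is an $\fs$-submodule of $\fs^q$.

Suppose that $B_1\ne\fs^q$. The $\fs$-module $\fs^*$ is simple and of at most countable dimension, so its endomorphisms are scalars. Therefore the annihilator of $B_1$ contains $\{(c_1s,\dots,c_qs):s\in\fs^*\}$ for some non-zero $c\in\U^q$. The functional
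$$b_0+\textstyle\sum b_iz_i+\dots\ \mapsto\ \sum c_is(b_i)$$
on $B$ then vanishes on the kernel of $B\to\fs$, and so comes from $\fs^*$. This means that $\sum c_iE_i$ preserves $\fs^*$, a contradiction. Thus $B_1=\fs^q$. Since $[B_1,B_k]\subset B_{k+1}$ and $\fs$ is topologically perfect, $B_k=\fs\otimes\Sym^k\U^q$ for all $k$. The claim follows.

Applied to $\partial_1,\dots,\partial_p$, the claim gives (1). If (2) fails, the claim applies to $\partial_1,\dots,\partial_p,d^*$. Then the sum of the non-zero submodules $(d^*)^j\D\fs^*$, $j\in\N$, is direct. This is impossible, as $M(L)$ is Noetherian.
\end{proof}

The inclusion $(\partial-d^*)\fs^*\subset\fs^*$ means that $\partial\varphi-\varphi d=\Lambda\varphi$ for a continuous linear operator $\Lambda$ on $\fs$. Equivalently, there is a continuous operator $\delta=\partial-\Lambda$ on $\fs$ with
\begin{equation}\label{eq:delta}
\delta(cu)=\partial(c)u+c\,\delta(u)\quad(c\in\U),\qquad \delta\varphi=\varphi d .
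\end{equation}
By density, $\delta$ is unique. It is a derivation, because $\delta[u,v]-[\delta u,v]-[u,\delta v]$ is bilinear and vanishes on $\varphi(L)$. Taking $d=0$, we obtain an action $\partial\mapsto\delta_\partial$ of $\fa$ on $\fs$, dual to its action on $\fs^*$. Lemma~\ref{lem:central}(1) gives
\begin{equation}\label{eq:horizontal}
\varphi(L)=\Hom_\D(\D\fs^*,\U)=\Hom_{\U[\fa]}(\fs^*,\U)=\fs^\fa .
\end{equation}

Now let $\fs\subset W_n$ be infinite-dimensional. By (B2), $\delta=\partial+\ad X$ for a unique $X\in\Der\fs\subset W_n$. Write $\delta_\partial=\partial+\ad X_\partial$. Let $\fs^*_k\subset\fs^*$ consist of the functionals that depend only on the $k$-jet at $0$. On $\fs^*$, the operator $\partial-d^*$ is $s\mapsto\partial\circ s-s\circ\delta$. Therefore
\begin{equation}\label{eq:stable}
X(0)=0\quad\Longrightarrow\quad(\partial-d^*)\fs_k^*\subset\fs_k^*\ \text{ for all }k .
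\end{equation}
Put $\fb:=\{\partial\in\fa:X_\partial(0)=0\}$, which is a Lie subspace.

\begin{lemma}\label{lem:trans}
The map $\fa/\fb\to\U^n$, $\partial\mapsto X_\partial(0)$, is bijective, and $\tau(\D\fs^*)=\codim\fb$.
\end{lemma}

\begin{proof}
Some $\fs^*_k$ generates $\D\fs^*$. By \eqref{eq:stable} and (A1),
$$\tau(\D\fs^*)\le\codim\fb\le p+n .$$
Choose $y_1,\dots,y_n\in L$ such that the vectors $\varphi(y_i)(0)$ form a basis. If $u\in\fs$ and all $[\varphi(y_i),u]$ have zero $k$-jets, then $u$ has zero $(k+1)$-jet. So $\fs^*_{k+1}\subset\fs_k^*+\sum(\ad y_i)^*\fs^*_k$. Hence $\fs_k^*\subset M(L)_{\le ck}$ for some $c$ and all $k\ge1$.

For each of the four series, $\dim\fs_k^*$ grows like $k^n$. By Lemma~\ref{lem:central}(1), the $\partial^\alpha s$ with $|\alpha|\le k$ and $s\in\fs^*_k$ span a subspace of $M(L)_{\le(c+1)k}$ whose dimension grows like $k^{p+n}$. Thus $\tau(\D\fs^*)\ge p+n$.
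\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}\label{sec:proofsimple}
A simple DALA is perfect, so it has a dense homomorphism, which is injective. The ``only if'' part therefore follows from the next statement.

\begin{proposition}\label{prop:image}
If $\varphi:L\to\fs$ is dense, then $L/\Ker\varphi$ is of Chevalley or of Cartan type.
\end{proposition}

\begin{proof}
If $\dim\fs<\infty$, then, by \eqref{eq:horizontal} and (A2), $\varphi(L)$ is a form of $\fs$ over the algebraically closed field $\U^\fa$. So it is of Chevalley type.

Let $\fs\subset W_n$ be infinite-dimensional. The derivations $\nabla_\partial=\partial+X_\partial$ define an action of $\fa$ on $\OO$, hence on vector fields and forms. On $\fs$ it is the action $\delta_\partial$. Evaluation at $0$ is an element of the continuous dual $\OO^*$ killed by $\fb$. The resulting map $\U[\fa]/\U[\fa]\fb\to\OO^*$ is bijective, since by Lemma~\ref{lem:trans} it is bijective on the associated graded spaces. Applying $\Hom_{\U[\fa]}(-,\U)$, we find that evaluation at $0$ is a ring isomorphism
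$$\OO^\fa\to F:=\U^\fb .$$
For $g\in\OO^\fa$ and $\partial\in\fa$, we have $\partial(g(0))=-(X_\partial g)(0)$.

Take $t_1,\dots,t_n\in F$ as in Section~\ref{sec:const}, and let $g_i\in\OO^\fa$ be their preimages. By the last formula, the $g_i-t_i$ are formal coordinates. A vector field or a form is $\fa$-invariant exactly when its coefficients in these coordinates lie in $\OO^\fa$. Moreover, $Y\in W_n^\fa$ acts on $\OO^\fa\simeq F$ as the class of $\partial\in\fa$ with $X_\partial(0)=-Y(0)$. Thus $W_n^\fa\simeq W(\fa/\fb)$, with $\partial/\partial g_i$ corresponding to $D_i$, and invariant forms correspond to forms on $W(\fa/\fb)$. The induced map $L\to W(\fa/\fb)$ is a morphism, being linear in $\varphi(y)(0)$. By \eqref{eq:horizontal}, this settles the case $\fs=W_n$.

In the other cases, it suffices to define $\fs$ by an invariant form $\omega$, for then $\fs^\fa$ is $S(\omega)$, $H(\omega)$ or $K(\omega)$. For $S_n$ and $H_n$, the line $\U\omega_0$ is $\fa$-stable by (B2), so it has an invariant generator by (A2). For $K_n$, the module $\OO\omega_0$ is $\fa$-stable. Choose a generator in which the coefficient of some $dg_i$ equals $1$. Its image under $\nabla_\partial$ is a multiple of it in which that coefficient is $0$. So it is invariant.
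\end{proof}

Conversely, let $L$ be of Chevalley or of Cartan type. We first construct an injective dense homomorphism $\varphi$. For $\fg(F)$, take the inclusion in $\fg(\U)$. For Cartan type, use the Taylor map
$$F\to\OO,\qquad f\mapsto\sum_{\beta\in\N^n}D^\beta(f)x^\beta/\beta! .$$
Its image has dense span, since the $D^\beta$ are linearly independent in $M(F)$. It embeds $W(\fa/\fb)$ in $W_n$ and takes $\omega$ to a formal form of the same kind. By the formal Darboux theorems, a change of coordinates takes this form to $\omega_0$, up to a unit in the contact case. This gives $\varphi:L\to\fs$. Every element of $S_n$, $H_n$ or $K_n$ is obtained by a linear differential operator from an $(n-2)$-form, a Hamiltonian or a contact Hamiltonian, respectively. The same operators over $F$ take values in $L$. Hence $\varphi$ is dense.

Let $I\ne0$ be an ideal of $L$. The closed span of $\varphi(I)$ is an ideal of $\fs$, so $\varphi|_I$ is dense. If a derivation $\delta$ of $\fs$ kills $\varphi(I)$, then $\delta\varphi(L)$ commutes with $\varphi(I)$, and so is zero. Thus $\varphi$ and $\varphi|_I$ have the same operators $\delta_\partial$. By \eqref{eq:horizontal}, $I=L$. \qed

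\subsection{Proof of Theorem~\ref{thm:ce}}
(1) Take bases of $\fg(\Q)$ that are dual for the Killing form, and lift them to $e_i,e^i\in E$. The operator $\sum\ad e_i\ad e^i$ kills $A$, so it induces a morphism $\sigma:L\to E$. This is a section, because the Casimir operator is the identity on $\fg$. For fixed $y$, the map $x\mapsto[\sigma x,\sigma y]-\sigma[x,y]$ is a morphism $L\to A$. It vanishes, since $L$ is strongly connected and $\tau(A)<\tau(L)$.

(2), (3) Put $\tilde L=L$ in case (2) and $\tilde L=P(\omega)$ in case (3). Take $\varphi:L\to\fs$ from Section~\ref{sec:proofsimple}. By Lemma~\ref{lem:central}(1), the map $y\mapsto\sum\partial^\alpha\varphi(y)z^\alpha/\alpha!$ identifies $J(L)$ with $\fs[[z_1,\dots,z_p]]$.

In case (3), the Taylor map lifts $\varphi$ to $P(\omega)\to P_n$. Its coordinates span $\U[\fa]/\U[\fa]\fb\subset M(F)$, where $\fa$ is the subspace used to define $L$. No $\partial\notin\fa$ takes a non-zero element of this span into the span, so the stabilizer of $\fs^*$ in $\fd$ lies in $\fa$. As $L$ is simple, $P(\omega)\to L$ is onto, and $\tau(L)=\codim\fa+n$. By Lemma~\ref{lem:trans}, the stabilizer equals $\fa$. Since $M(F)=\D\otimes_{\U[\fa]}(\U[\fa]/\U[\fa]\fb)$, the same formula identifies $J(\tilde L)$ with $P_n[[z]]$. So in all cases $J(\tilde L)\to J(L)$ is the natural map $\pi:\tilde\fs[[z]]\to\fs[[z]]$.

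We check that $\pi$ lifts to the central extension $J(E)$ of $J(L)$ by $J(A)$; compare \cite[Section~6]{BDK}. Choose a continuous linear section $\sigma_0$, and let $c$ be a coordinate of its cocycle. For a monomial $f=z^\alpha$, put $b(u,v)=c(fu,v)-c(u,fv)$. This form is symmetric, and the cocycle identity for $u,v,fw$ gives
$$b([u,v],w)=c(f[u,v],w)+c(f[v,w],u)+c(f[w,u],v).$$
So $b$ is invariant, and its radical is an open ideal. An open ideal of $\fs[[z]]$ meets the infinite-dimensional subalgebra $\fs$, hence contains it, hence is everything. Thus $b=0$, and $c(z^\alpha u,z^\beta v)=c_{\alpha+\beta}(u,v)$ for cocycles $c_\alpha$ on $\fs$, almost all zero. By (B3), $c(\pi u,\pi v)=\lambda([u,v])$ for a continuous functional $\lambda$ on $\tilde\fs[[z]]$. Collecting the coordinates, we get $\lambda:J(\tilde L)\to J(A)$ such that $\sigma=\sigma_0\pi+\lambda$ is a continuous homomorphism lifting $\pi$.

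Each $\partial\in\Delta$ acts on every $J(\cdot)$ by $(\hat\partial\xi)(f)=\partial(\xi(f))-\xi(\partial f)$. This operator kills the DALA itself, so it is a derivation by the argument following \eqref{eq:delta}. The continuous linear map $\hat\partial\sigma-\sigma\hat\partial$ takes values in the central subspace $J(A)$, and therefore vanishes on brackets. It is zero, since $\tilde\fs[[z]]$ is topologically perfect. Hence $\sigma$ is dual to a map of $\D$-modules, and restricts to the required homomorphism $\tilde L\to E$. \qed

\subsection{Proof of Theorem~\ref{thm:almost}}
Let $E$ be non-commutative and almost simple, and use Section~\ref{sec:type} with $\tau=\tau(E)$. The ideal $E^0$ is not small, so $E$ is large. For $y$ in a proper ideal, $[E,y]$ is large and small. So proper ideals are central. The ideal $[E,E]$ is large and non-zero, hence equals $E$. Thus $E$ is a perfect extension of a simple DALA $L$ by its center, which is small.

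If this extension splits, then $E=L$. Otherwise Theorem~\ref{thm:ce} gives $L=H(\omega)$ and a homomorphism $P(\omega)\to E$ over $L$. Its image contains $[E,E]=E$, and its kernel is a proper subgroup of $\U^\fa$.

Conversely, a non-central ideal $I$ of $P(\omega)$ maps onto $H(\omega)$. Then $P(\omega)/I$ is a quotient of $\U^\fa$, whose type is less than that of $F$. As $F$ is strongly connected, $I=P(\omega)$. So $P(\omega)/Z$ is almost simple, and it has the non-zero central ideal $\U^\fa/Z$. \qed

\section{The structure of strongly connected DALAs}\label{sec:structure}

In this section, $L\ne0$ is strongly connected of type $\tau$, and the words large and small refer to $\tau$. A \emph{module} is a vector group of type at most $\tau$ with a differential polynomial action of $L$. Submodules are closed. Small modules are trivial, since each $Lv$ is large.

We will show that on each non-trivial composition factor of $L$, every $x\in L$ acts as a vector field plus an operator of order zero. We then separate the factors that give different vector fields.

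\subsection{Anchors}
For a module $V$, let the Lie ring $L\times\fd$ act on $M(V)$ by
$$T_{x,\partial}f:=\partial f-x^*f,\qquad (x^*f)(v)=f(xv).$$
Given a subgroup $\Gamma\subset L\times\fd$, we call $V$ \emph{$\Gamma$-finite} if $M(V)$ is generated by a finite-dimensional $\Gamma$-stable subspace $N$. All $\D_{\le k}N$ are then stable. So it is equivalent to ask that $M(V)$ be a union of finite-dimensional stable subspaces.

An \emph{anchor} is a closed Lie subring $\Gamma\subset L\times\fd$ that projects onto $L$ and meets $\fd$ in a subspace of codimension $\tau$.

A \emph{pairing} of modules is a bi-additive differential polynomial map $\beta:A\times B\to V$ with $x\beta(a,b)=\beta(xa,b)+\beta(a,xb)$. Part (3) of the next lemma was suggested by a finiteness lemma of Cheng and Kac \cite{CK} for conformal modules.

\begin{lemma}\label{lem:pairing}
Let $\beta:A\times B\to V$ be a pairing.
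\begin{enumerate}
\item Submodules, quotients and extensions of $\Gamma$-finite modules are $\Gamma$-finite.
\item If $V$ is $\Gamma$-finite and $\beta(a,B)\ne0$ for all $a\neq0$, then $A$ is $\Gamma$-finite.
\item If $A$ is large and $\Gamma$-finite, then so is the submodule $\sum_{b\in B}\beta(A,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only extensions need an argument. Let $V'\subset V$ and $V/V'$ be $\Gamma$-finite. Lift a finite-dimensional stable generating subspace of $M(V')$ to a finite-dimensional $N\subset M(V)$. For each $f$, the function $f(xv)$ lies in $M(L)\otimes M(V)$. So the $T_{x,\partial}N$ together span a finite-dimensional space. Hence $\Gamma N\subset N+N''$ for a finite-dimensional stable generating subspace $N''\subset M(V/V')$. The space $N+N''$ is stable and generates $M(V)$.

For (2) and (3), note that $\beta^*:M(V)\to M(A)\otimes M(B)$ commutes with $\Gamma$, which acts on the tensor product by the Leibniz rule.

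(2) Let $N$ be a finite-dimensional stable generating subspace of $M(V)$. The least subspace $N'$ with $\beta^*N\subset N'\otimes M(B)$ is finite-dimensional and stable. Its only common zero is $0$, so it generates $M(A)$.

(3) By Section~\ref{sec:type}, we may assume that $V=\beta(A,b_1)+\dots+\beta(A,b_s)$. For a finite-dimensional stable $N'\subset M(A)$, the space $\{f:\beta^*f\in N'\otimes M(B)\}$ is stable. Evaluation at the $b_i$ embeds it in $(N')^s$. These spaces exhaust $M(V)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\Gamma$ be an anchor and $\Gamma'\subset L\times\fd$ a subgroup. If a module $V$ of type $\tau$ is both $\Gamma$-finite and $\Gamma'$-finite, then $\Gamma'\subset\Gamma$.
\end{lemma}

\begin{proof}
Put $\fb=\Gamma\cap\fd$, and filter $M=M(V)$ using a $\Gamma$-stable generating subspace. The support of $\gr M$ has dimension $\tau$ and lies in $\fb^\perp$, so it equals $\fb^\perp$.

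Let $(x,\partial')\in\Gamma'$, and choose $(x,\partial)\in\Gamma$. The operator $T'=T_{x,\partial'}=T_{x,\partial}+(\partial'-\partial)$ raises the filtration by at most one, and induces multiplication by $\partial'-\partial$ on $\gr M$. But $T'$ also preserves a filtration that agrees with ours up to a bounded shift. So there is $c$ with $T'^jM_{\le k}\subset M_{\le k+c}$ for all $j$ and $k$. Hence $\partial'-\partial$ is nilpotent on $\gr M$, and vanishes on $\fb^\perp$. Therefore $\partial'-\partial\in\fb$ and $(x,\partial')\in\Gamma$.
\end{proof}

Call a non-zero large module \emph{minimal} if its proper submodules are small. Every non-zero large module contains a minimal one.

\begin{proposition}\label{prop:exist}
Every non-trivial minimal module $V$ is $\Gamma$-finite for some anchor $\Gamma$.
\end{proposition}

\begin{proof}
It suffices to find a finite-dimensional $0\ne N\subset M(V)$ such that
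\begin{itemize}
\item[$(*)$] the stabilizer $\Gamma\subset L\times\fd$ of $N$ projects onto $L$, and $\codim(\Gamma\cap\fd)\le\tau$.
\end{itemize}
Indeed, $\Gamma$ is a closed subring, and $\D N=M(V/V_1)$ for a proper submodule $V_1$. The quotient $V/V_1$ is $\Gamma$-finite of type $\tau$, so $\Gamma$ is an anchor by (A1). Since $V_1$ is small, the action induces a pairing $V/V_1\times L\to V$. By Lemma~\ref{lem:pairing}(3), $V=LV$ is $\Gamma$-finite.

Let $R$ be the annihilator of $V$ in $L$, and $I$ a minimal submodule of $L/R$. Then $IV=V$, and $[I,I]$ is $0$ or $I$.

\emph{Suppose that $[I,I]=I$.} By Lemma~\ref{lem:pairing}(3) for $I\times V\to V$, it is enough to treat the non-trivial minimal module $I$. Choose a dense homomorphism $I\to\fs$, and use the notation of Section~\ref{sec:central}. As $I$ is large, $\tau(\D\fs^*)=\tau$. By Lemma~\ref{lem:central}(2), for each $x\in L$ some $T_{x,\partial}$ preserves $\fs^*$.

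If $\dim\fs<\infty$, then $\codim\fa=\tau$ by Lemma~\ref{lem:central}(1), and $N=\fs^*$ satisfies $(*)$. Otherwise, by Lemma~\ref{lem:trans}, we have $\codim\fb=\tau$, and we may add an element of $\fa$ to $\partial$ so that $X(0)=0$. By \eqref{eq:stable}, $N=\fs^*_0$ satisfies $(*)$.

\emph{Suppose that $[I,I]=0$.} Let $\tilde I$ be the preimage of $I$ in $L$. By Lemma~\ref{lem:pairing}(3), $V$ is $(\tilde I\times0)$-finite. So the commuting linear operators $a^*$, $a\in I$, have a common eigenvector $f\in M(V)$:
$$f(av)=\chi(a)f(v),\qquad\chi\in M(I).$$
We have $\chi\ne0$ because $IV=V$. Let $N$ be the space of all solutions $f$ of this equation. It is finite-dimensional, since $V=Iv_1+\dots+Iv_s$ for some $v_i$, and $f$ is determined by the $f(v_i)$. It is stable under each $T_{x,\partial}$ that kills $\chi$. So $(*)$ will follow if $\dim\fd\chi=\tau$ and $x^*\chi\in\fd\chi$ for all $x\in L$.

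Since $I$ is large, $\tau(\D\chi)=\tau$, and (A1) gives $\dim\fd\chi\ge\tau$. It remains to prove the following: if $E_1,\dots,E_q\in\Delta\cup\{x^*\}$ and the $E_i\chi$ are linearly independent, then $q\le\tau$.

We show that the $E^\alpha f$ are linearly independent. Take a non-zero polynomial $Q$ of least degree with $Q(E)f=0$. Its degree $e$ is positive; let $Q_e$ be its leading form. By the Leibniz rule,
$$(E^\alpha f)(av)=\sum_{\gamma\le\alpha}\binom\alpha\gamma(E^\gamma\chi)(a)\,(E^{\alpha-\gamma}f)(v).$$
Applying $a^*-\chi(a)$ to $Q(E)f=0$ therefore gives a relation of degree less than $e$, which must be trivial. Its part of degree $e-1$ is $\sum_i(E_i\chi)(a)\,\partial Q_e/\partial E_i$. This vanishes for all $a\in I$, so all partial derivatives of $Q_e$ vanish, a contradiction. Finally, $E^\alpha f\in M(V)_{\le c|\alpha|+c}$ for some $c$. Comparing growth, we get $q\le\tau$.
\end{proof}

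\subsection{Decomposition of modules}
A \emph{class} is either $\Gamma_0:=L\times0$ or an anchor not containing $\Gamma_0$. A module \emph{has class} $\Gamma$ if it is $\Gamma$-finite. Trivial modules have class $\Gamma_0$. So, by Proposition~\ref{prop:exist}, every minimal module has a class. By Lemma~\ref{lem:unique}, \emph{a module with two different classes is small}.

\begin{proposition}\label{prop:decomp}
Every large module $V$ is a finite sum of large submodules, each of which has a class.
\end{proposition}

\begin{proof}
We use induction on the coefficient of $k^\tau/\tau!$ from Section~\ref{sec:type}. Let $V'\subset V$ be minimal, of class $\Gamma'$. Decomposing $V/V'$ and taking preimages, we may assume that $V''=V/V'$ has a class $\Gamma''$. By Lemma~\ref{lem:pairing}(1), we may assume that $\Gamma''\ne\Gamma'$.

Let $R',R''\subset L$ be the annihilators of $V',V''$. By Lemma~\ref{lem:pairing}(2), $L/R'$ has class $\Gamma'$ and $L/R''$ has class $\Gamma''$. So $L/(R'+R'')$ is small, and $L=R'+R''$.

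Put $V_1=\{v\in V:R''v=0\}$. The pairing $V/V_1\times R''\to V'$ shows that $V/V_1$ has class $\Gamma'$. So $V/(V_1+V')$ has both classes, and $V=V_1+V'$. The module $V_1\cap V'$ is killed by $R'$ and by $R''$. Thus $V_1$ is an extension of $V''$ by a trivial module.

If $\Gamma''=\Gamma_0$, then $V_1$ has class $\Gamma_0$, and $V=V'+V_1^0$. Otherwise $V''/LV''$ has two classes, so $LV''=V''$ and $V=V'+LV_1$. The action induces a pairing $V''\times L\to V_1$. By Lemma~\ref{lem:pairing}(3), $LV_1$ is large of class $\Gamma''$.
\end{proof}

\subsection{Embedding in an Atiyah algebra}

\begin{proposition}\label{prop:embed}
Let $\rho:A\to\fd$ be a homomorphism of DALAs. Suppose that $M(A)$ is a union of finite-dimensional subspaces stable under all $\rho(x)-(\ad x)^*$, $x\in A$. Then $\rho$ lifts to an embedding $A\to\At_n$ for some $n$.
\end{proposition}

\begin{proof}
Choose such a subspace $N$ that generates $M(A)$ and contains the coordinates of $\rho$. A basis $f_1,\dots,f_s$ of $N$ gives an embedding $j:A\to Y:=\U^s$ whose image spans $Y$. We have $\rho=\bar\rho j$ for a linear map $\bar\rho:Y\to\fd$. The functions
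$$b_k(x,y)=f_k([x,y])-\rho(x)(f_k(y))+\rho(y)(f_k(x))$$
are skew-symmetric, and lie in $N$ for each fixed $x$. So they lie in $N\otimes N$ and define a bilinear map $b:Y\times Y\to Y$. Letting $\fd$ act on $Y$ coordinatewise, put
$$[u,v]:=\bar\rho(u)v-\bar\rho(v)u+b(u,v).$$
Then $j$ preserves brackets, and $[u,cv]=c[u,v]+\bar\rho(u)(c)v$ for $c\in\U$. The expression $\bar\rho[u,v]-[\bar\rho u,\bar\rho v]$ is bilinear and vanishes on $j(A)$, so it is zero. The Jacobi expression is then trilinear, and is zero for the same reason. Thus $Y$ is a finite-dimensional Lie algebroid over $\U$.

We now imitate the local trivialization of transitive Lie algebroids. By Section~\ref{sec:const}, the Lie subspace $\fc=\bar\rho(Y)$ has a commuting basis $C_1,\dots,C_l$. Suppose that $C_1,\dots,C_{k-1}$ have commuting lifts $e_1,\dots,e_{k-1}\in Y$. The operators $\ad e_i$ and $\ad C_i$, $i<k$, make $Y\to\fc$ a surjection of $\U[C_1,\dots,C_{k-1}]$-modules. By (A2), it is surjective on invariants. So $C_k$ has a lift $e_k$ commuting with the previous ones.

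Let $\fk$ be the centralizer of $e_1,\dots,e_l$ in $\Ker\bar\rho$. By (A2), it is a form of the Lie algebra $\Ker\bar\rho$ over $\U^\fc$. The classical theorem of Ado embeds $\fk$ in some $\gl_n(\U^\fc)$. Together with $e_i\mapsto C_i$, this defines an injective linear map $Y\to\At_n$ over $\fd$. It preserves the brackets of basis elements, hence all brackets by the Leibniz rule.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:proofstructure}
Apply Proposition~\ref{prop:decomp} to the adjoint module and collect the summands of each class. We get $L=L_0+\dots+L_r$, where the $L_i$ are large ideals of distinct classes $\Gamma_0,\dots,\Gamma_r$, and $L_i\ne0$ for $i\ge1$. For $i\ne j$, the large module $[L_i,L_j]$ has two classes, so it is zero. If $z_0+\dots+z_r=0$ with $z_i\in L_i$, then each $z_i$ lies in the center $Z(L)$. For $i\ge1$, the module $Z(L)\cap L_i$ has two classes and is small. This proves (1). Proposition~\ref{prop:embed} with $\rho=0$ proves (2).

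Fix $i\ge1$, and put $\Gamma=\Gamma_i$, $\fb=\Gamma\cap\fd$ and $F=\U^\fb$. Embed $\Vect(F)$ in $\fd$ as in Section~\ref{sec:const}. If $(x,\partial)\in\Gamma$, then $[\partial,\fb]\subset\fb$, so $\partial$ preserves $F$. Hence $x\mapsto\partial|_F$ defines a homomorphism
$$\rho:L\simeq\Gamma/\fb\to\Vect(F)\subset\fd$$
whose graph lies in $\Gamma$. It is non-zero because $\Gamma_0\not\subset\Gamma$. By Proposition~\ref{prop:embed}, $\rho|_{L_i}$ lifts to an embedding $L_i\to\At_{n_i}$.

The module $\Vect(F)$ has class $\Gamma$. Indeed, for its coordinates $f_k(X)=X(t_k)$ and for $(x,\partial)\in\Gamma$,
\begin{equation}\label{eq:vect}
T_{x,\partial}f_k=\sum_{j}D_j\bigl(\rho(x)t_k\bigr)f_j .
\end{equation}
So $\rho(L_j)=0$ for $j\ne i$, and $G:=\rho(L_i)=\rho(L)$ is a non-zero large module of class $\Gamma$.

Let $I$ be an ideal of $G$, and suppose that $[X,G]\subset I$ for some $X=\rho(x)\ne0$. Then $T_{x,X}$ acts on $M(G/I)$ as $X$. So a finite-dimensional generating subspace of $M(G/I)$ is stable under $\fb$ and under $X\notin\fb$. By (A1), $G/I$ is small, so $I=G$. Taking $X\in I$, we see that $G$ has no proper non-zero ideals. Taking $I=0$, we see that $G$ is not commutative. Thus $G$ is simple. If it were of Chevalley type, it would also have class $\Gamma_0$. By Theorem~\ref{thm:simple}, it is of Cartan type. \qed

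\section{Applications and examples}\label{sec:appl}

\subsection{Isomorphisms and semisimple DALAs}
The list in Theorem~\ref{thm:simple} has no hidden repetitions.

\begin{corollary}\label{cor:iso}
If $\fg(F)\simeq\fg'(F')$, then $F=F'$ and $\fg\simeq\fg'$. If $G\subset\Vect(F)$ and $G'\subset\Vect(F')$ are of Cartan type and $\psi:G\to G'$ is an isomorphism, then $F=F'$, $G=G'$, and $\psi$ is the identity. No algebra of Cartan type is a quotient of a matrix algebra.
\end{corollary}

\begin{proof}
Let $F=\U^\fb$. Simple DALAs are strongly connected, as $L^0$ is an ideal. Both $\fg(F)$ and $G$ lie in a power of $F$ and receive a non-zero morphism from $F$, so they have type $\codim\fb$. The adjoint module of $\fg(F)$ is finite for the anchor $\fg(F)\times\fb$. By \eqref{eq:vect}, that of $G$ is finite for the anchor $\{(X,\partial):\partial|_F=X\}$. By Lemma~\ref{lem:unique}, isomorphisms preserve these anchors. Also, $\fg(\U)$ is the only simple quotient of $J(\fg(F))=\fg(\U)[[z]]$. This proves the first two claims.

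If $G$ were a quotient of a matrix algebra, its adjoint module would be $(G\times0)$-finite. By Lemma~\ref{lem:unique}, $G\times0$ would lie in its anchor, which is false.
\end{proof}

The next statement does not assume strong connectedness. For pseudoalgebras, compare \cite{BDK}.

\begin{corollary}
A DALA $L$ without non-zero commutative ideals has finitely many minimal ideals $I_1,\dots,I_s$. They are simple, and $\prod I_j\subset L\subset\prod\Der I_j$. Here $\Der\fg(F)=\Vect(F)\ltimes\fg(F)$, and for $G$ of Cartan type $\Der G$ is the normalizer of $G$ in $\Vect(F)$.
\end{corollary}

\begin{proof}
A minimal non-zero ideal $I$ is perfect, so it has a dense homomorphism $\varphi$. By Lemma~\ref{lem:central}(2) and \eqref{eq:delta}, $\Ker\varphi$ is stable under all derivations of $I$, so it is zero. Hence $I$ is simple by Proposition~\ref{prop:image} and Theorem~\ref{thm:simple}. Distinct minimal ideals commute. So the centralizers of $I_1+\dots+I_k$ decrease strictly with $k$, and there are only finitely many $I_j$. The last centralizer contains no minimal ideal, so it is zero.

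Let $d$ be a derivation of $I$, and take $\delta$ as in \eqref{eq:delta}. If $I=\fg(F)$, then $\delta$ preserves $\fg(F)$. So $\partial F\subset F$, and $\delta-\partial$ is an $F$-linear derivation, which is inner. For Cartan type, arrange $X(0)=0$ by Lemma~\ref{lem:trans}. Each $[\delta,\delta_{\partial'}]$, $\partial'\in\fa$, kills $\varphi(I)$, so it equals $\delta_{[\partial,\partial']}$. Hence $\partial+X$ preserves $\OO^\fa\simeq F$. It acts there as $\partial$, and $d=\ad(\partial|_F)$. Finally, an element of $\Vect(F)$ centralizing $G$ is zero: by the calculation in \eqref{eq:vect} it preserves the span of the $f_k$ in $M(G)$, and (A1) applies.
\end{proof}

\subsection{Application to LDAGs}

\begin{corollary}\label{cor:ado}
A strongly connected DALA $L$ is a matrix algebra if and only if it has no quotient of Cartan type. In particular, it is a matrix algebra if it is solvable. If $L$ is perfect, these conditions hold if and only if $L$ is the Lie algebra of an LDAG.
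\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:structure} and Corollary~\ref{cor:iso}. Lie algebras of LDAGs are matrix algebras, so it remains to integrate a perfect $L\subset\gl_n(\U)$.

The ring $\U\{\GL_n\}$ is the coordinate ring of the pro-algebraic group $\GL_n(\U[[z_1,\dots,z_m]])$, whose Lie algebra is $J(\gl_n(\U))$. The images of $J(L)$ modulo the powers of $(z)$ are perfect, hence algebraic \cite[Corollary~7.9]{Borel}. So $J(L)$ is the Lie algebra of a connected closed subgroup. Since $L$ has dense span in $J(L)$, the ideal of this subgroup is
$$\{f\in\U\{\GL_n\}:(x_1\cdots x_kf)(1)=0\ \text{ for all }k\ge0,\ x_i\in L\},$$
where the $x_i$ act as left-invariant derivations. These derivations commute with $\Delta$, and so does evaluation at $1$. Hence the ideal is differential and defines an LDAG. The Lie algebra of this LDAG is $\gl_n(\U)\cap J(L)=L$.
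\end{proof}

\subsection{Two examples}
Let $\Delta=\{\partial\}$.

\begin{remark}
Several factors are needed in Theorem~\ref{thm:structure}: the algebra $\fd\times\fd$ embeds in no $\At_n$. Each factor is simple and is not a matrix algebra, so it would project injectively to $\fd$. The two images would commute, whereas the centralizer of a non-zero element of $\fd$ has type $0$.
\end{remark}

\begin{remark}
Strong connectedness is needed as well. Let $L=\U^\Delta\ltimes\U$ with $[c,u]=c\,\partial^2u$, and let $x=1\in\U^\Delta$. Then $(\ad x)^k$ raises the filtration of $M(L)$ by $2k$. In a subquotient of a product of Atiyah algebras, $(\ad x)^k$ raises the filtration by at most $k$ plus a constant. So $L$ is not such a subquotient.
\end{remark}

\end{document}
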